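\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Mazurov's exponent problem for coprime\\ Frobenius groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act on a finite group $G$ of order coprime to $|H|$, and let $C_G(F)=1$. It is proved that the exponent of $G$ is bounded in terms of $|H|$ and the exponent of $C_G(H)$, independently of $F$. This answers Mazurov's Problem 17.72(b) of the Kourovka Notebook in the coprime case. When $|G|$ is coprime to $|FH|$, the kernel need not be fixed-point-free: the exponent of $G$ is bounded in terms of $|H|$ and the exponents of $C_G(F)$ and $C_G(H)$. The proof places each element of $G$ in a homomorphic image of a fixed pro-$p$ group defined by generic relations. That group is shown to be finite by a dimension count in bimodules over its completed group algebra.
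\end{abstract}

\noindent\textbf{Keywords.} Frobenius group, automorphism, finite group, exponent, pro-$p$ group, just infinite module

\section{Introduction}

Let a Frobenius group $FH$, with kernel $F$ and complement $H$, act by automorphisms on a finite group $G$ so that $C_G(F)=1$. The subgroup $C_G(H)$ then controls much of the structure of $G$. Khukhro, Makarenko, and Shumyatsky \cite{kms} bounded the order and the rank of $G$, and for cyclic $F$ also its nilpotency class, in terms of $|H|$ and the same parameter of $C_G(H)$. None of these bounds involves $|F|$.

The subject goes back to Mazurov's Problem 17.72 in the Kourovka Notebook \cite{kour}. It concerns double Frobenius groups, where $GF$ is a Frobenius group as well and $F$ is necessarily cyclic. Part (a), on the nilpotency class, was solved by Makarenko and Shumyatsky \cite{ms}. Part (b) asks whether the exponent of $G$ is bounded in terms of $|H|$ and the exponent $e$ of $C_G(H)$. The exponent of $G$ can exceed $e$, as Antonov and Chekanov \cite{ac} showed. The best general result so far is \cite[Theorem~3.4]{kms}, which for cyclic $F$ gives a bound in terms of $e$ and $|FH|$. The order of $F$ is essential to that proof, both for Kreknin's theorem and for the passage to an $FH$-invariant subgroup with boundedly many generators.

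In this paper we remove the dependence on $F$ at every prime not dividing $|H|$. The main result is Theorem~\ref{t-main}: \emph{if $F$ is cyclic, $C_G(F)=1$, and $(|G|,|H|)=1$, then the exponent of $G$ is bounded in terms of $|H|$ and the exponent of $C_G(H)$ alone.} If the whole of $FH$ acts coprimely, then the condition $C_G(F)=1$ can be replaced by a bound on the exponent of $C_G(F)$ (Theorem~\ref{t-frob}). The same method gives a bound independent of $|D|$ for a dihedral group $D$ of coprime automorphisms (Theorem~\ref{t-dih}). The earlier bound for dihedral groups, due to Shumyatsky \cite{shu}, does not need coprimeness, but it depends on $|D|$ and requires the rotation subgroup to have no non-trivial fixed points.

We do not solve Problem 17.72(b) in full. It remains open for the primes that divide both $|G|$ and $|H|$, and Example~\ref{ex} shows where our argument needs coprimeness. The bounds we obtain are not explicit.

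The paper is organized as follows. In \S\,2 we prove a finiteness criterion for a finitely generated pro-$p$ group with a coprime automorphism whose centralizer has finite exponent. Such a group is finite as soon as its open subgroups have finite abelianizations (Theorem~\ref{t-fab}). For the identity automorphism this amounts to Zelmanov's theorem \cite{z1,z2}. Earlier work on the exponent, from \cite{ks} onwards, used associated Lie algebras. We work instead with a just infinite quotient of the completed group algebra and differentiate a polynomial that vanishes on part of a coset.

In \S\,3 we show that a group generated by $s+1$ finite subgroups acquires finite abelianizations after $s$ generic relations are imposed, however large these subgroups are. In a finite $p$-group that is suitably covered by $s$ subgroups of bounded exponent, such relations can be solved inside those subgroups by successive approximation. This places any given element in a subgroup of bounded order (Theorem~\ref{t-cover}). That subgroup need not be $F$-invariant, and this is why $|F|$ disappears from the bound.

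In \S\,4 we deduce the theorems on Frobenius and dihedral groups of automorphisms.

\medskip
Actions are not assumed to be faithful. A quantity is called $(a,b,\dots)$-bounded if it has an upper bound depending only on $a,b,\dots$. In the profinite setting all subgroups, ideals, and submodules are closed, generation is topological, and homomorphisms are continuous. Standard facts on profinite groups and modules can be found in \cite{rz}. We freely use the fact that, under a coprime action, the fixed points in an invariant quotient are images of fixed points.

\section{Pro-$p$ groups with a coprime automorphism}

A pro-$p$ group is said to be \emph{FAb} if each of its open subgroups has finite abelianization. This property passes to open subgroups and quotients, and a solvable FAb group is finite. This section is devoted to the following theorem.

\begin{theorem}\label{t-fab}
Let a cyclic group $H=\langle h\rangle$ of order $q$ coprime to $p$ act on a finitely generated pro-$p$ group $K$. If $C_K(h)$ has finite exponent and $K$ is FAb, then $K$ is finite.
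\end{theorem}

Let $e$ be the exponent of $C_K(h)$ and put $m=qe$. In the semidirect product $KH$, the $p'$-part of an element $\xi\in Kh$ is conjugate to $h$ by the Schur--Zassenhaus theorem. So $\xi$ is conjugate to an element of $C_K(h)h$, and
\begin{equation}\label{coset}
\xi^m=1\qquad\text{for all }\xi\in Kh .
\end{equation}
This identity is all that we use about $C_K(h)$. (Identities of this kind also arise in the recent proof that periodic profinite groups have finite exponent \cite{per}, on which we do not rely.)

Fix $p$, $H$, and $m$. Let $\mathcal K$ be the class of infinite finitely generated FAb pro-$p$ groups with an action of $H$ satisfying \eqref{coset}. It is closed under taking open $H$-invariant subgroups and infinite quotients by $H$-invariant normal subgroups. We assume that $\mathcal K$ is non-empty and derive a contradiction.

\subsubsection*{Preliminaries}

Fix a finite field $k$ of characteristic $p$ containing a primitive $q$th root of unity. Let $\Delta$ be a profinite group with a finitely generated open normal pro-$p$ subgroup $\Delta_0$, and let $\m$ be the ideal of the completed group algebra $k[[\Delta]]$ generated by $\Delta_0-1$. The powers of $\m$ are open and form a base of neighbourhoods of $0$. All modules below are profinite. An infinite module is \emph{just infinite} if all its non-zero submodules are open. We need three standard facts.
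\begin{enumerate}
\item[(M1)] A subset generates a module $M$ if it generates $M/\m M$ (Nakayama's lemma). Hence $M$ is finitely generated if and only if $M/\m M$ is finite, and then every generating set contains a finite one.
\item[(M2)] An open submodule of a finitely generated module is finitely generated.
\item[(M3)] An infinite finitely generated module has a just infinite quotient.
\end{enumerate}
Here (M3) follows from Zorn's lemma, since by (M1) and (M2) a chain of submodules of infinite index cannot generate an open submodule. These facts apply to bimodules, regarded as modules over $k[[\Delta\times\Delta]]$, and in particular to two-sided ideals. A quotient algebra of $k[[\Delta]]$ is called just infinite if it is so as a bimodule. In such an algebra a product of non-zero ideals contains the image of a power of $\m$, and is therefore open and non-zero.

The first lemma is a simple case of the known fact that a linear group with a coset identity is virtually solvable; compare \cite{bg}.

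\begin{lemma}\label{l-lin}
If $K\in\mathcal K$, then every finite-dimensional representation of $KH$ over a local field has finite image.
\end{lemma}

\begin{proof}
Let $\mathbf G$ be the Zariski closure of the image over an algebraic closure of the field. By \eqref{coset}, the identity $\xi^m=1$ holds on the coset $\mathbf G^\circ h$. Suppose that $\mathbf G^\circ$ is not solvable. After factoring out the solvable radical we may assume that it is semisimple and non-trivial. Some $\xi\in\mathbf G^\circ h$ normalizes a Borel subgroup and a maximal torus in it. Then $\xi$ centralizes the non-trivial cocharacter $\lambda$ equal to the sum of the positive coroots. So $\lambda(t)^m=(\lambda(t)\xi)^m=1$ for all $t$, which is impossible. Thus $\mathbf G^\circ$ is solvable, and an open subgroup of $K$ has solvable image. This image is finite because $K$ is FAb.
\end{proof}

\subsubsection*{Polynomials vanishing on part of a coset}

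\begin{definition}
Let $K\in\mathcal K$, let $X$ be an open subset of $Kh$ whose closure contains $h$, and let $0\ne f\in k[Y]$. The triple $(K,X,f)$ is \emph{admissible} if the elements $f(\xi)$, $\xi\in X$, generate an ideal of infinite index in $k[[KH]]$.
\end{definition}

\begin{lemma}\label{l-adm}
Let $K\in\mathcal K$ and let $X$ be an open subset of $Kh$ whose closure contains $h$. If $r\ge1$ and the map $\xi\mapsto\xi^r$ is locally constant on $X$, then the triple $(K,X,1+Y+\dots+Y^{r-1})$ is admissible.
\end{lemma}

\begin{proof}
Put $f=1+Y+\dots+Y^{r-1}$ and suppose that the ideal $J$ generated by $f(X)$ is open. By (M1) and (M2) it is generated by finitely many elements $f(\xi_i)$ with $\xi_i\in X$. Choose an open subgroup $U_0\le K$, normal in $KH$, such that $U_0-1\subseteq J$ and $(\xi_iu)^r=\xi_i^r$ for all $i$ and all $u\in U_0$. The last equation says that
$$u^{\xi_i^{r-1}}\cdots u^{\xi_i}u=1 .$$
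Hence, for every open $U\le U_0$ that is normal in $KH$, the ideal $J$ annihilates $k\otimes U/\Phi(U)$. It follows that $[U,U_0]\le\Phi(U)$.

Apply this to the open subgroup $U=[U_0,U_0]$ and to $\Phi(U)$. By the three subgroup lemma,
$$[U,U]\le[U,U_0,U_0]\le\Phi(\Phi(U))\le U^{p^2}[U,U]^p[U,U,U].$$
The last inclusion holds because, modulo the right-hand side, $\Phi(U)$ is generated by central elements of order dividing $p$. Since $U$ is a pro-$p$ group, we obtain $[U,U]\le U^{p^2}$, so $U$ is powerful.

By \cite[Ch.~4]{ddms}, $U$ has an open characteristic uniform subgroup $U_1$, and conjugation on $U_1$ is a linear representation of $KH$ over $\Z_p$. Its image is finite by Lemma~\ref{l-lin}. So $Z(U_1)$ is an open abelian subgroup of the infinite FAb group $K$, a contradiction.
\end{proof}

By \eqref{coset} and Lemma~\ref{l-adm}, admissible triples exist. For the rest of the section we fix an admissible triple $(K,X,f)$ for which $d=\deg f$ is \emph{as small as possible among all groups in $\mathcal K$}. Then $d\ge1$, and $f(0)\ne0$ because the elements of $X$ are invertible.

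Let $R$ be a just infinite quotient algebra of $k[[KH]]$ in which $f(\xi)=0$ for all $\xi\in X$. The image of $K$ in $R$ is infinite. Replacing $K$ and $X$ by their images in the corresponding quotient of $KH$, we may assume that $K$ embeds in $R$. Replacing $X$ by the union of its conjugates, we may also assume that $X$ is invariant under conjugation by $KH$. From now on $\m$ denotes the ideal of $R$ generated by $K-1$, and bimodules are over $R$ unless stated otherwise.

\subsubsection*{Tangent elements}

For a polynomial $g=\sum_j g_jY^j$, an element $\xi\in KH$, and an element $v$ of a bimodule, put
$$\partial_\xi g(v)=\sum_j g_j\sum_{i=0}^{j-1}\xi^i\,v\,\xi^{j-1-i}.$$
This is the part of $g(\xi+v)$ that is linear in $v$. We call $v$ \emph{tangent} if $\partial_\xi f(v)=0$ for all $\xi\in X$. The tangent elements of a bimodule $S$ form a closed subspace $T(S)$, which is invariant under conjugation by $KH$.

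Let $\omega=1\otimes1$ be the generator of the free bimodule $R\mathbin{\widehat\otimes}_kR$. Let $\Omega$ be the quotient of this bimodule by the sub-bimodule generated by all $\partial_\xi f(\omega)$, $\xi\in X$. Every bimodule generated by one tangent element is a quotient of $\Omega$.

\begin{lemma}\label{l-fg}
The bimodule $\Omega$ is finitely generated both as a left and as a right $R$-module.
\end{lemma}

\begin{proof}
The left action on $\Omega/\m\Omega$ factors through $kH$. So $\Omega/\m\Omega$ is the direct sum of the eigenspaces $\Omega_\lambda$ of left multiplication by $h$, where $\lambda^q=1$. Every $\xi\in X$ acts on $\Omega_\lambda$ from the left as the scalar $\lambda$. Hence $\Omega_\lambda$ is generated as a right module by the image $\omega_\lambda$ of $\omega$, and
$$\omega_\lambda f_\lambda(\xi)=0\quad\text{for all }\xi\in X,\qquad\text{where }f_\lambda(Y)=\frac{f(Y)-f(\lambda)}{Y-\lambda}.$$
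The right ideal generated by $f_\lambda(X)$ is two-sided, since $X$ is invariant under conjugation. It has finite index by the minimality of $d$. So every $\Omega_\lambda$ is finite, and $\Omega$ is a finitely generated left module by (M1). The argument for the right module is symmetric.
\end{proof}

Fix a number $a$ such that $\Omega$ is generated by $a$ elements on either side. The next lemma is the key estimate. The use we make of it, to produce an endomorphism of a bimodule, is modelled on Martindale's argument \cite{mar} for prime rings with a generalized identity.

\begin{lemma}\label{l-count}
Let $S$ be a just infinite quotient of $\Omega$ and let $v_1,\dots,v_\ell\in T(S)$. If $(v_1,\dots,v_\ell)$ generates an open sub-bimodule $M$ of $S^\ell$, then $\ell\le a^2$.
\end{lemma}

\begin{proof}
Let $\bar S$ be a finite quotient bimodule of $S$, and let $I$ be its left annihilator in $R$. If $s_1,\dots,s_a$ generate $\bar S$ as a right module, then $x\mapsto(xs_1,\dots,xs_a)$ embeds $R/I$ in $\bar S^a$. The element $(v_1,\dots,v_\ell)$ is tangent, so the image $\bar M$ of $M$ in $\bar S^\ell$ is a quotient of $\Omega$. Therefore $\bar M$ is generated by $a$ elements as a left $R/I$-module, and
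$$\ell\dim\bar S-\dim(S^\ell/M)\le\dim\bar M\le a\dim(R/I)\le a^2\dim\bar S .$$
Since $\dim\bar S$ can be arbitrarily large, $\ell\le a^2$.
\end{proof}

Let $\mathfrak a$ be the augmentation ideal of $k[[K]]$ and put $N=K\cap(1+\mathfrak a^{a^2})$. This is an open characteristic subgroup of $K$, so $N\in\mathcal K$.

\begin{lemma}\label{l-cent}
If $S$ is a just infinite quotient of $\Omega$, then $T(S)$ is finite and is centralized by $N$.
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_\ell$ and $M$ as in Lemma~\ref{l-count} with $\ell$ maximal; here $\ell\ge1$, as $S$ is generated by a tangent element. For $v\in T(S)$ consider the sub-bimodule of $S^{\ell+1}$ generated by $(v_1,\dots,v_\ell,v)$. It projects onto $M$. Its intersection with the last summand is zero, since otherwise this intersection would be open in $S$ and the sub-bimodule would be open in $S^{\ell+1}$. So it is the graph of a bimodule homomorphism $\phi_v\colon M\to S$, whose image is generated by $v$.

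Choose $j$ so that the open sub-bimodule $S_0=\m^jS$ satisfies $S_0^\ell\subseteq M$. Suppose that $T(S)$ is infinite. Then it contains a non-zero element $v$ of the open sub-bimodule $\m S_0$. The image of $\phi_v$ is non-zero, hence infinite, so $\phi_v$ does not vanish on $S_0^\ell$. Restricting $\phi_v$ to a suitable summand, we obtain a non-zero bimodule homomorphism
$$\theta\colon S_0\to\m S_0 .$$
Its image is open. Its kernel is zero, for otherwise the kernel would be open and the image finite. Also $\theta^i(S_0)\subseteq\m^iS_0$ for all $i$. Thus $S_0$ is a torsion-free profinite module over the power series ring $k[[\theta]]$, and $S_0/\theta(S_0)$ is finite. So $S_0$ is a free $k[[\theta]]$-module of finite rank.

Left multiplication by $KH$ commutes with $\theta$ and so gives a representation over the local field $k((\theta))$. It has finite image by Lemma~\ref{l-lin}. But $S_0$ is a finitely generated left module, so it is then finite, a contradiction. Hence $T(S)$ is finite.

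Now let $k[[K]]$ act on bimodules by conjugation, and denote this action by $*$. Let $n$ be least with $T(S)*\mathfrak a^n=0$. Choose $u\in T(S)$ and $\alpha_1,\dots,\alpha_{n-1}\in\mathfrak a$ with $u*\alpha_1\cdots\alpha_{n-1}\ne0$, and put $u_i=u*\alpha_1\cdots\alpha_{n-i}$ for $1\le i\le n$. Then $u_i*\mathfrak a^{i-1}\ne0$ and $u_i*\mathfrak a^{i}=0$. So the sub-bimodule of $S^i$ generated by $(u_1,\dots,u_i)$ meets the last summand non-trivially, and hence in an open sub-bimodule. By induction on $i$ it is open in $S^i$. Lemma~\ref{l-count} gives $n\le a^2$, so $N$ centralizes $T(S)$.
\end{proof}

\subsubsection*{Lowering the degree}

Put $X_1=X\cap Nh$, an open set whose closure contains $h$. Let $R_1$ be the image of $k[[NH]]$ in $R$. Write
$$f(Y)=g(Y^r)$$
with $r$ as large as possible. Then $1\le r\le d$, and the derivative $g'$ is non-zero because $g$ is not a polynomial in $Y^p$.

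\begin{lemma}\label{l-eigen}
Let $S$ be a just infinite quotient of $\Omega$, and let $0\ne v\in T(S)$ satisfy $vh=\mu hv$ with $\mu\in k$. Then the left annihilator $Q$ of $v$ in $R_1$ is a two-sided ideal of infinite index, and $\mu^r=1$. Consequently, $\xi^r$ centralizes $T(S)$ for every $\xi\in X_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-cent} we have $R_1v=vR_1$, so $Q$ is two-sided. The infinite bimodule generated by $v$ is a sum of finitely many subspaces $\gamma R_1v\delta$ with $\gamma,\delta\in KH$. Hence $R_1/Q\cong R_1v$ is infinite.

For $\xi\in X_1$ we have $v\xi=\mu\xi v$, whence $f(\mu\xi)v=vf(\xi)=0$. So the polynomial $f(\mu Y)-\mu^df(Y)$ has all its values on $X_1$ in $Q$. It has no term of degree $d$, so it is zero by the minimality of $d$, applied to the group $N$. Since $f(0)\ne0$, we get $\mu^d=1$, and then $\mu^j=1$ whenever $Y^j$ occurs in $f$. Thus $\mu^r=1$.

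Finally, $\xi\in X_1$ acts on $T(S)$ by conjugation in the same way as $h$, and $h$ is diagonalizable over $k$.
\end{proof}

\begin{lemma}\label{l-fin}
There are finitely many ideals $Q_1,\dots,Q_t$ of infinite index in $R_1$ such that every ideal of infinite index in $R_1$ lies in one of them.
\end{lemma}

\begin{proof}
We argue as in Clifford's theorem. Let $R_0$ be the image of $k[[N]]$ in $R$. By (M3), the $R_0$-bimodule $R$ has a just infinite quotient $R/M$. There are finitely many translates $\gamma M\delta$ with $\gamma,\delta\in KH$, say $b$ of them, and each is an $R_0$-sub-bimodule with just infinite quotient. Their intersection is an ideal of infinite index in $R$, so it is zero. Hence $R$ has a series of $R_0$-sub-bimodules with at most $b$ factors, all just infinite. By the Schreier refinement theorem, any finite chain of $R_0$-sub-bimodules of $R$ has at most $b$ infinite factors.

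Let $Q_1,\dots,Q_t$ be distinct ideals of $R_1$ with just infinite quotient algebras. None of them contains another. So the product $Q_1\cdots Q_{i-1}$, and with it $Q_1\cap\dots\cap Q_{i-1}$, has infinite image in $R_1/Q_i$. All factors of the chain $R_1\supset Q_1\supset Q_1\cap Q_2\supset\cdots$ are therefore infinite, and $t\le b$. It remains to apply (M3).
\end{proof}

\begin{lemma}\label{l-der}
Let $\xi\in X_1$, and suppose that the map $\zeta\mapsto\zeta^r$ is not constant on any neighbourhood of $\xi$. Then $g'(\xi^r)\in Q_i$ for some $i$.
\end{lemma}

\begin{proof}
Put $\eta=\xi^r$, and let $\Omega_\xi$ be the quotient of $\Omega$ by the further relation $\partial_\eta g(\omega)=0$. We first show that $\Omega_\xi$ is infinite.

Choose $\xi_n\in X$ tending to $\xi$ with $\xi_n^r\ne\eta$, and write $\xi_n^r=w_n\eta$. Then $1\ne w_n\in K$ and $w_n\to1$. Let $I_n$ be the ideal of $R$ generated by $v_n=w_n-1$. It is non-zero because $K$ embeds in $R$. For each fixed $\zeta\in X$ and all large $n$ we have $w_n\zeta\in X$, and so
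$$0=f(\zeta+v_n\zeta)-f(\zeta)\equiv\partial_\zeta f(v_n)\,\zeta\pmod{I_n^2}.$$
In the same way, $g(\eta)=f(\xi)=0$ and $g(w_n\eta)=f(\xi_n)=0$ give $\partial_\eta g(v_n)\in I_n^2$. Thus each defining relation of $\Omega_\xi$ is satisfied by the generator $v_n+I_n^2$ of $I_n/I_n^2$ for all large $n$.

Suppose that $\Omega_\xi$ is finite, say $\m^c\Omega_\xi=0$. By (M1) and (M2), finitely many of the relations suffice to define $\Omega_\xi$. So for all large $n$ the bimodule $I_n/I_n^2$ is a quotient of $\Omega_\xi$. For large $n$ we also have $I_n\subseteq\m^{c+1}$, and then
$$\m^cI_n\subseteq I_n^2\subseteq\m^{c+1}I_n .$$
By (M1) this gives $\m^cI_n=0$, which is impossible in the just infinite algebra $R$.

So $\Omega_\xi$ is infinite and has a just infinite quotient $S$. The image $v$ of $\omega$ in $S$ is a non-zero tangent element with $\partial_\eta g(v)=0$. By Lemma~\ref{l-eigen}, $\eta$ commutes with $v$, so this equation reads $g'(\eta)v=0$. The non-zero subspace $\{u\in T(S)\mid g'(\eta)u=0\}$ is invariant under conjugation by $\xi$, that is, by $h$. It therefore contains an eigenvector of $h$. By Lemma~\ref{l-eigen}, $g'(\eta)$ lies in an ideal of infinite index in $R_1$, and Lemma~\ref{l-fin} completes the proof.
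\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-fab}]
Let $X_0$ be the open set of those points of $X_1$ near which the $r$th power map is constant, and put
$$Z_i=\{\xi\in X_1\mid g'(\xi^r)\in Q_i\},\qquad 1\le i\le t.$$
By Lemma~\ref{l-der}, $X_1=X_0\cup Z_1\cup\dots\cup Z_t$. The $Z_i$ are closed in $X_1$, so their boundaries in $X_1$ are nowhere dense. Hence the union of $X_0$ and the interiors $Z_i^\circ$ is dense in $X_1$, and $h$ lies in the closure of one of these finitely many open sets.

If this set is $X_0$, then Lemma~\ref{l-adm} gives an admissible triple with a polynomial of degree $r-1<d$. If it is $Z_i^\circ$, then the triple $(N,Z_i^\circ,g'(Y^r))$ is admissible, and its polynomial has degree at most $d-r<d$. Both cases contradict the choice of $d$. So $\mathcal K$ is empty.
\end{proof}

\section{Generic relations}

To apply Theorem~\ref{t-fab} we need a supply of FAb groups. What matters in the following lemma is that the number of relations does not depend on the orders of the subgroups $A_j$ or on their numbers of generators.

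\begin{lemma}\label{l-gen}
Let $\Gamma$ be a profinite group generated by finite subgroups $A_0,\dots,A_s$, and let $E$ be an open normal pro-$p$ subgroup of $\Gamma$. For $w=(w_1,\dots,w_s)\in E^s$ let $W$ be the normal closure of $w_1,\dots,w_s$ in $\Gamma$. Then the tuples $w$ for which $E/W$ is FAb are dense in $E^s$.
\end{lemma}

\begin{proof}
Let $N\le E$ be open and normal in $\Gamma$, and put $\bar\Gamma=\Gamma/N$. Then $V=\Q_p\otimes_{\Z_p}N/[N,N]$ is a finite-dimensional $\Q_p\bar\Gamma$-module. We claim that it is generated by $s$ elements.

Let $U$ be an irreducible $\Q_p\bar\Gamma$-module. Since $|\bar\Gamma|$ is invertible in $\Q_p$, restriction to $N$ gives an isomorphism $H^1(\Gamma,U)\cong\operatorname{Hom}_{\bar\Gamma}(V,U)$, where cohomology is continuous. A cocycle on $\Gamma$ is determined by its restrictions to the $A_j$, and each restriction is a coboundary because $A_j$ is finite. In particular, every class contains a cocycle vanishing on $A_0$. Hence
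$$\dim\operatorname{Hom}_{\bar\Gamma}(V,U)\le s\dim U=\dim\operatorname{Hom}_{\bar\Gamma}\bigl((\Q_p\bar\Gamma)^s,U\bigr).$$
By Maschke's theorem $V$ is a quotient of $(\Q_p\bar\Gamma)^s$, as claimed.

The generating $s$-tuples form a non-empty Zariski open subset of $V^s$, which is open and dense in the $p$-adic topology. The natural map $N\to V$ is continuous and open. So the tuples in $N^s$ whose images generate $V$ form an open dense subset of $N^s$. Let $O_N$ be the union of this subset with $E^s\setminus N^s$; it is open and dense in $E^s$.

There are only countably many $N$, since $\Gamma$ is finitely generated. By Baire's theorem the intersection of all the $O_N$ is dense. Let $w$ lie in this intersection. Every open subgroup of $E/W$ contains $N/W$ for some $N\ge W$ as above. Then $w\in N^s$, so the images of the $w_i$ generate $V$, and $N/[N,N]W$ is finite. Hence $E/W$ is FAb.
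\end{proof}

\begin{definition}
Let $G$ be a finite $p$-group, and let
\begin{equation}\label{series}
G=G_1\ge G_2\ge\dots\ge G_{c+1}=1
\end{equation}
be a central series with elementary abelian factors. Subgroups $B_1,\dots,B_s$ \emph{cover} this series if
$$G_n=(B_1\cap G_n)\cdots(B_s\cap G_n)\,G_{n+1}\qquad\text{for }1\le n\le c.$$
\end{definition}

We now prove the result from which all our bounds follow.

\begin{theorem}\label{t-cover}
Let a cyclic group $\langle h\rangle$ of order $q$ coprime to $p$ act on a finite $p$-group $G$. Suppose that subgroups $B_1,\dots,B_s$ cover an $h$-invariant series \eqref{series}, and that $C_G(h)$ and all the $B_j$ have exponent dividing $e$. Then the exponent of $G$ is $(e,q,s)$-bounded.
\end{theorem}

\begin{proof}
If $G\ne1$, then $p$ divides $e$, so the bound may be allowed to depend on $p$. We construct a finite group $K$, depending only on $p,e,q,s$, such that every element of $G$ lies in the image of a homomorphism $K\to G$.

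Let $P$ be the free pro-$p$ group on the symbols
$$y_{ij}^{h^l},\qquad 0\le i\le s,\quad 1\le j\le s,\quad l\in\Z/q\Z,$$
on which $h$ acts as the notation indicates. Let $E$ be the quotient of $P$ by the smallest $h$-invariant normal subgroup containing the $e$th powers of all elements of $C_P(h)$ and of the subgroups $\langle y_{0j},\dots,y_{sj}\rangle$, $1\le j\le s$. The images $A_1,\dots,A_s$ of these subgroups in $E$ are finite by Zelmanov's theorem \cite{z1,z2}. Together with $A_0=\langle h\rangle$ they generate the semidirect product $\Gamma=E\langle h\rangle$.

The Frattini subgroup $\Phi(E)$ is open. So by Lemma~\ref{l-gen} we can fix elements
\begin{equation}\label{words}
w_i\in y_{i1}y_{i2}\cdots y_{is}\,\Phi(E),\qquad 1\le i\le s,
\end{equation}
such that $K=E/W$ is FAb, where $W$ is their normal closure in $\Gamma$. The centralizer $C_K(h)$ is an image of $C_P(h)$, and so has exponent dividing $e$. By Theorem~\ref{t-fab}, $K$ is finite.

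Let $x\in G$. Since the factors of \eqref{series} are central and are covered by the $B_j$, induction along the series gives $x=b_{01}\cdots b_{0s}$ with $b_{0j}\in B_j$. Any choice of further elements $b_{ij}\in B_j$, for $1\le i,j\le s$, defines an $h$-equivariant homomorphism
$$\alpha\colon E\to G,\qquad y_{ij}\mapsto b_{ij}.$$
We show by induction on $n$ that these elements can be chosen so that all the $\alpha(w_i)$ lie in $G_n$. For $n=1$ any choice will do. Suppose that $\alpha(w_i)\in G_n$ for all $i$, and write
$$\alpha(w_i)\equiv z_{i1}\cdots z_{is}\pmod{G_{n+1}},\qquad z_{ij}\in B_j\cap G_n .$$
Replace $b_{ij}$ by $b_{ij}z_{ij}^{-1}\in B_j$ for $i\ge1$, and let $\alpha'$ be the resulting homomorphism. As $G_n$ is $h$-invariant, $\alpha$ and $\alpha'$ agree modulo $G_n$. Since $G_n/G_{n+1}$ is central, the map $y\mapsto\alpha(y)^{-1}\alpha'(y)G_{n+1}$ is a homomorphism from $E$ to the elementary abelian group $G_n/G_{n+1}$. It is trivial on $\Phi(E)$, so by \eqref{words} it sends $w_i$ to the coset of $z_{i1}^{-1}\cdots z_{is}^{-1}$. Thus $\alpha'(w_i)\in G_{n+1}$, which completes the induction.

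For $n=c+1$ we obtain an $h$-equivariant homomorphism that is trivial on all the $w_i$, and so factors through $K$. Its image contains $x$. Hence $x^{|K|}=1$.
\end{proof}

\section{Bounding the exponent}

We first restate Theorem~\ref{t-cover} for coprime groups of automorphisms.

\begin{proposition}\label{p-aut}
Let a finite solvable group $A$ act on a finite group $G$ of coprime order. Let $A_1,\dots,A_s$ be subgroups of $A$, with $A_1$ cyclic of order $q$, such that
$$V=C_V(A_1)+\dots+C_V(A_s)$$
for every prime $p\nmid|A|$ and every finite $\F_pA$-module $V$. If all the $C_G(A_j)$ have exponent dividing $e$, then the exponent of $G$ is $(e,q,s)$-bounded.
\end{proposition}

\begin{proof}
For each prime $p$ dividing $|G|$ there is an $A$-invariant Sylow $p$-subgroup $P$. The factors of the series $P_1=P$, $P_{n+1}=[P_n,P]P_n^p$ are $\F_pA$-modules. The fixed points of $A_j$ in $P_n/P_{n+1}$ are images of elements of $C_{P_n}(A_j)$. So the subgroups $C_P(A_j)$ cover this series. In particular, $p$ divides $e$. By Theorem~\ref{t-cover}, applied with $\langle h\rangle=A_1$, the exponent of $P$ is $(e,q,s)$-bounded. The exponent of $G$ is the product of the exponents of these Sylow subgroups.
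\end{proof}

\subsubsection*{Frobenius groups}

\begin{theorem}\label{t-frob}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act on a finite group $G$ of coprime order. If $C_G(F)$ and $C_G(H)$ have exponent dividing $e$, then the exponent of $G$ is $(e,|H|)$-bounded.
\end{theorem}

\begin{proof}
Let $F=\langle\varphi\rangle$. The complement acts faithfully on a subgroup of prime order in $F$, so it is cyclic, say $H=\langle h\rangle$ of order $q$. Let $V$ be a finite $\F_pFH$-module, where $p\nmid|FH|$. We show that
\begin{equation}\label{span}
V=C_V(F)+\sum_{i=0}^{q-1}C_V(H)\varphi^i ,
\end{equation}
using the Vandermonde argument of \cite[Lemma~5.3]{kms}.

We may extend the ground field so that $\varphi$ is diagonalizable. Let $v$ be an eigenvector of $\varphi$ with eigenvalue different from $1$. The group $H$ permutes the non-trivial characters of $F$ semiregularly, so $v,vh,\dots,vh^{q-1}$ are eigenvectors of $\varphi$ with distinct eigenvalues. Their sum $u$ lies in $C_V(H)$. By Lagrange interpolation, $v$ is a linear combination of $u,u\varphi,\dots,u\varphi^{q-1}$. This proves \eqref{span}.

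Since $C_V(H)\varphi^i=C_V(H^{\varphi^i})$, Proposition~\ref{p-aut} applies to the $q+1$ subgroups $H,H^\varphi,\dots,H^{\varphi^{q-1}},F$.
\end{proof}

We now obtain the main result of the paper.

\begin{theorem}\label{t-main}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ has exponent $e$. Then for every prime $p\nmid|H|$ the Sylow $p$-subgroups of $G$ have $(e,|H|)$-bounded exponent. If $(|G|,|H|)=1$, then the exponent of $G$ is $(e,|H|)$-bounded.
\end{theorem}

\begin{proof}
Let $p$ divide $|G|$ but not $|H|$. Since $C_G(F)=1$, there is an $FH$-invariant Sylow $p$-subgroup $P$ of $G$ by \cite[Lemma~2.6]{kms}. Write $F=F_p\times F_{p'}$. Then $C_P(F_{p'})=1$, for otherwise the $p$-group $F_p$ would fix a non-trivial element of this $p$-group. In particular $F_{p'}\ne1$, and $F_{p'}H$ is a Frobenius group acting coprimely on $P$. By Theorem~\ref{t-frob}, the exponent of $P$ is $(e,|H|)$-bounded. This also bounds $p$, and the last assertion follows.
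\end{proof}

In a double Frobenius group $GFH$ the kernel $F$ is cyclic and $C_G(F)=1$. So Problem 17.72(b) has an affirmative answer whenever $(|G|,|H|)=1$, and in general it is reduced to $p$-groups with $p$ dividing $|H|$.

\subsubsection*{Dihedral groups}

\begin{theorem}\label{t-dih}
Let a finite dihedral group generated by involutions $\alpha$ and $\beta$ act on a finite group $G$ of coprime order. If $C_G(\alpha)$, $C_G(\beta)$, and $C_G(\alpha\beta)$ have exponent dividing $e$, then the exponent of $G$ is $e$-bounded.
\end{theorem}

\begin{proof}
In coprime characteristic every module satisfies $V=C_V(\alpha\beta)+V(1-\alpha\beta)$. Since $1-\alpha\beta=(1+\alpha)-\alpha(1+\beta)$, the second summand lies in $C_V(\alpha)+C_V(\beta)$. Apply Proposition~\ref{p-aut} with $q=2$ and $s=3$.
\end{proof}

\subsubsection*{An example}

Theorem~\ref{t-cover} is false without the condition $p\nmid q$.

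\begin{example}\label{ex}
Let $p$ be odd, let $n\ge2$, and let $G$ be the kernel of the reduction map $SL_2(\F_p[t]/(t^n))\to SL_2(\F_p)$. The congruence subgroups form a central series of $G$, and each factor is the space of traceless $2\times2$ matrices over $\F_p$. This space is spanned by the square-zero matrices
$$\nu_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\nu_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\nu_3=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.$$
So the series is covered by the three subgroups $B_j=\{1+b\nu_j\mid b\in(t)\}$, each of exponent $p$. Conjugation by $1+\nu_1$ is an automorphism of order $p$ that preserves the series and has centralizer $B_1$. But $\operatorname{diag}(1+t,(1+t)^{-1})$ has order at least $n$.
\end{example}

This is not a counterexample to Mazurov's problem. It shows that a solution for the primes dividing $|H|$ must use more about the kernel than the covering \eqref{span}.

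\end{document}
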